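\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\scen}{\operatorname{sc}}

\begin{document}
\title{Counting shortest reversal scenarios is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One shortest sequence of reversals that sorts a signed permutation can be found in polynomial time. The problem of counting all such sequences has been conjectured to be $\#$P-complete, and also to admit a fully polynomial randomized approximation scheme. We prove the first conjecture, and refute the second unless NP${}={}$RP. For permutations of length $N$ it is NP-hard to approximate the count within a factor $2^{N^{1-\epsilon}}$. Consequently shortest sequences cannot be sampled almost uniformly in polynomial time unless NP${}={}$RP. The proofs describe reversals through looped interlacement graphs and nullities over $GF(2)$.
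\end{abstract}
\maketitle

\section{Introduction}

Hannenhalli and Pevzner \cite{HP} showed that the least number of reversals needed to turn one gene order into another can be found in polynomial time. Their algorithm also produces a shortest sequence of reversals. There are usually very many such sequences, so a statistical statement about the history of two genomes requires the ability to count them, or to choose one at random. Methods of enumeration were developed in \cite{S, BSST}; they take exponential time in the worst case.

\begin{definition}
A \emph{signed permutation} $\pi$ of length $N$ is an ordering of $1,\dots,N$ with a sign on each entry. A \emph{reversal} inverts the order and the signs of an interval of entries. A \emph{scenario} for $\pi$ is a shortest sequence of reversals that changes $\pi$ into $(+1,\dots,+N)$. The number of scenarios is denoted $\scen(\pi)$.
\end{definition}

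Mikl\'os and Smith \cite{MS} record two conjectures about $\scen(\pi)$: that computing it is $\#$P-complete, and that it has a fully polynomial randomized approximation scheme (FPRAS). Cooper and Davis \cite{CD} raise the corresponding questions for graphs. The closest results we know are these. One natural Markov chain on scenarios mixes slowly \cite{MMS}. If reversals are replaced by double cut-and-join operations then there is an FPRAS \cite{MT}. If they are replaced by single cut-and-join operations then exact counting is $\#$P-complete \cite{Ba}. For reversals themselves we know of no earlier hardness result, even for exact counting.

\medskip

In this paper we settle both conjectures. Theorem 2 states that $\scen(\pi)$ is NP-hard to approximate within $2^{N^{1-\epsilon}}$, and Theorem 3 states that it is $\#$P-complete to compute. Here is an outline of the method.

\medskip

Traldi and Zulli \cite{TZ} extended the Kauffman bracket to graphs using two facts. The number of curves in a state of a knot diagram is given by a nullity over $GF(2)$, read from the looped interlacement graph. Also, eliminating a looped vertex from the matrix is a local complementation, and in the diagram it reverses one arc. That operation is a reversal in the sense of Definition 1. For suitable permutations, then, a scenario is a chain of states of nullity $0$. This description is known; see \cite{HP, CD} and especially Brijder \cite{Br}.

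Our contribution is a way to control such chains. Two nonadjacent looped vertices with the same neighbors cancel, much as twins do in the second graph Reidemeister move of \cite{TZ}. A large class of twins therefore acts as a single vertex that must be switched on and off many times. We call it a \emph{clock}. Almost every scenario spends almost all of its time in states where all the clocks can run freely. In Section 8 we make the existence of such a state NP-hard to decide. In Section 9 we let the clocks run ever faster, and recover the number of linear extensions of a poset from the limit.

\medskip

Several questions remain. Can scenarios be sampled efficiently for most permutations? Is there a reduction for Theorem 3 that makes only one query? Does the method apply to other rearrangement operations that may not create circular chromosomes?

\section{Defining pressing sequences}

All matrices in this paper are over $GF(2)$, and $\nu$ denotes nullity.

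\begin{definition}
A \emph{code} is a word $w$ in which every letter occurs twice, with some letters designated as \emph{looped}. Its \emph{looped interlacement graph} $\mathcal{L}(w)$ has the letters as vertices, with a loop at each looped letter. Distinct letters $a,b$ are adjacent if they occur in the order $abab$ or $baba$.
\end{definition}

\begin{definition}
Let $G$ be a graph with adjacency matrix $\mathcal{A}$, loops being recorded on the diagonal. A set $S$ of vertices is \emph{regular} if the principal submatrix $\mathcal{A}[S]$ is nonsingular; the empty set is regular. A \emph{pressing sequence} is an ordering of $V(G)$ all of whose initial segments are regular. The number of pressing sequences is denoted $p(G)$.
\end{definition}

If $a$ is looped, the Schur complement of its diagonal entry is the adjacency matrix of $G^{a}-a$. This graph is obtained by toggling all edges and loops among the neighbors of $a$ and then deleting $a$. We call the operation \emph{pressing} $a$. A pressing sequence is thus an order in which every vertex can be pressed, each being looped when its turn comes.

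\medskip

A code with $n$ letters has the following geometric meaning. Cut a line at $2n$ points, labeled by $w$, into blocks $B_{0},\dots,B_{2n}$. Let $l,r$ be the block ends on the left and right of the first cut labeled $a$, and let $l',r'$ be those at the second. Initially $l$ is joined to $r$ and $l'$ to $r'$. To \emph{switch} a looped letter is to use the joins $ll'$ and $rr'$ instead. To switch an unlooped letter is to use $lr'$ and $l'r$.

We rely on the \emph{circuit-nullity formula}. It goes back to Cohn and Lempel \cite{CL}; see \cite{Z, T} for the version with loops.
\begin{equation}\label{cn}
\parbox{0.8\textwidth}{\emph{Switching the letters of $S$ produces one arc from $B_{0}$ to $B_{2n}$ and exactly $\nu(\mathcal{A}[S])$ closed curves.}}
\end{equation}

\section{Some properties of pressing sequences}

Suppose $U$ is regular. Reading the letters along the arc obtained by switching $U$ gives a new code $w_{U}$. A letter is designated as looped in $w_{U}$ if changing its membership in $U$ creates no closed curve.

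\begin{proposition}
The symmetric difference $U\triangle T$ is regular for $w$ if and only if $T$ is regular for $w_{U}$.
\end{proposition}

\begin{proof}
Switching $T$ in $w_{U}$ and switching $U\triangle T$ in $w$ give the same joins. Apply (\ref{cn}) to both codes.
\end{proof}

\begin{definition}
Let $w$ be a code whose letters are all looped, and give each letter $a$ a \emph{multiplicity} $m_{a}\geq1$. The \emph{inflation} of $w$ is obtained by replacing the first occurrence of each $a$ with $a_{1}\dots a_{m_{a}}$ and the second with $a_{m_{a}}\dots a_{1}$. All the new letters are looped.

A word in the letters of $w$ is \emph{admissible} if, for every prefix, the set of letters occurring an odd number of times is regular for $w$. That set is the \emph{state} after the prefix.
\end{definition}

\begin{proposition}
(i) Let $S$ contain two nonadjacent looped vertices with the same neighbors among the other vertices. Removing both from $S$ does not affect regularity.

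(ii) If $G$ is the graph of an inflation of $w$, then $p(G)/\prod_{a}m_{a}!$ is the number of admissible words in which each $a$ occurs $m_{a}$ times.
\end{proposition}

\begin{proof}
Let $v$ be the indicator vector of the common neighborhood in $S$. Pressing the two vertices adds $vv^{T}+vv^{T}=0$ to the rest of $\mathcal{A}[S]$. This proves (i).

By (i), a set of vertices of $G$ is regular if and only if the letters of $w$ that it represents an odd number of times form a regular set. Erasing subscripts therefore maps pressing sequences onto admissible words, and each fiber has size $\prod_a m_{a}!$.
\end{proof}

In our applications the letters of $w$ are divided into a set $V$ of \emph{slow letters} and a set $Z$ of \emph{clocks}. A clock $z$ has multiplicity $m_{z}=r_{z}m$, where $r_{z}$ is a positive integer and $m$ is large and even. We write $R=\sum_{z}r_{z}$ and $M=Rm$. Throughout, $\xi$ is a uniformly random word of length $M$ in which each clock $z$ occurs $m_{z}$ times. We will use the following observation more than once. If at most $m/2$ positions of $\xi$ have been revealed, then any other position holds any given clock with conditional probability at least $1/(2R)$.

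\begin{definition}
A set $S\subseteq V$ is \emph{open} if $S\cup Y$ is regular for every $Y\subseteq Z$.
\end{definition}

A symmetric matrix whose principal minors of orders 1 and 2 are all $1$ is an identity matrix. So by Proposition 1, if $U=S\cup Y$ is regular then $S$ is open if and only if the clocks are looped and pairwise nonadjacent in $\mathcal{L}(w_{U})$.

\begin{proposition}
Suppose $S$ is not open, and let $L\leq m/2$ be even. Fix $L$ consecutive positions of $\xi$. Consider the event that for some $Y\subseteq Z$, starting at $S\cup Y$ and toggling the letters in these positions one by one, we meet only regular sets. Its probability is at most $2^{|Z|}e^{-L/(8R^{2})}$.
\end{proposition}

\begin{proof}
Fix $Y$ and reveal the letters two at a time. Suppose the current set $U$ is regular. Then $\mathcal{L}(w_{U})$ has an unlooped clock $z$, or two adjacent looped clocks $z,z'$. Toggling $z$, or $z$ and then $z'$, gives a set that is not regular. So each pair of positions causes failure with conditional probability at least $1/(4R^{2})$. The probability of surviving all $L/2$ pairs is at most $e^{-L/(8R^{2})}$. Now sum over $Y$.
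\end{proof}

\section{Applying the nullity formula to permutations}

The next theorem is the part of the theory of \cite{HP, Br} that we need. We include a proof because we use an exact equality of counts.

\begin{theorem}
Let $w$ be a code with $n$ letters and $p(\mathcal{L}(w))>0$. One can construct in polynomial time a signed permutation $\pi$ of length $2n-1$ with $\scen(\pi)=p(\mathcal{L}(w))$.
\end{theorem}

\begin{proof}
The set of all letters is regular, so switching all of them arranges the blocks along one arc. Number $B_{1},\dots,B_{2n-1}$ in the order in which this arc visits them, with a minus sign on each block traversed from right to left. These labels, in the original order of the blocks, form $\pi$. Sorting $\pi$ means changing the original joins into the switched joins.

For any arrangement of the blocks, the current joins and the target joins together form alternating cycles on the block ends. This is the usual breakpoint graph. Initially there are $n$ cycles of length four, one for each letter. At the end there are $2n$ cycles of length two. A reversal removes two current joins and pairs their four ends differently. It raises the number of cycles by at most one, and it can raise it only if the two joins lie on one cycle.

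Hence at least $n$ reversals are needed. In a sorting sequence of length $n$, every reversal splits a cycle of length four into two cycles of length two; that is, it switches a letter. No closed curve is ever present, so by (\ref{cn}) the letters are switched in the order of a pressing sequence.

Conversely, suppose $S$ and $S\cup\{a\}$ are regular. Removing the two joins at $a$ cuts the arc of $S$ into three pieces. Of the two other ways to pair the four ends, one closes up the middle piece and the other reverses it. So switching $a$ is a reversal. Every pressing sequence therefore gives a sorting sequence of length $n$. At least one exists, so these are exactly the scenarios.
\end{proof}

\section{Examples of pressing sequences}

\begin{example}
Let $w=abab$, with only $a$ looped. The only pressing sequence is $a,b$. Theorem 1 gives $\pi=(3,-1,-2)$, whose only scenario passes through $(1,-3,-2)$.
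\end{example}

\begin{example}
Let $w=azabzb$, with all letters looped. Give $z$ an even multiplicity $m$, and give $a$ and $b$ multiplicity 1. Then the graph of the inflation has $(m+2)\,m!$ pressing sequences.
\end{example}

\begin{proof}
The only sets that are not regular are $\{a,z\}$ and $\{b,z\}$. So an admissible word has $ab$ or $ba$ as a consecutive pair, preceded by an even number of copies of $z$. There are $2(m/2+1)$ such words.
\end{proof}

In Example 2 the clock forces two slow letters to act as a single instantaneous event. The construction of Section 9 is assembled from pieces of this kind.

\section{The complexity of counting scenarios}

To approximate a positive number within a factor $K$ is to return a value whose ratio to that number lies between $1/K$ and $K$.

\begin{theorem}
For every fixed $\epsilon$ with $0<\epsilon<1$, it is NP-hard to approximate $\scen(\pi)$ within a factor $2^{N^{1-\epsilon}}$, where $N$ is the length of $\pi$.
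\end{theorem}

In particular, $\scen(\pi)$ has no FPRAS unless NP${}={}$RP. Theorem 2 shows that exact counting is NP-hard, but it does not give $\#$P-hardness. That requires a different construction.

\begin{theorem}
Computing $\scen(\pi)$ is $\#$P-complete under polynomial-time Turing reductions.
\end{theorem}

\section{Four comments on Theorems 2 and 3}

1. Unless NP${}={}$RP, no algorithm samples scenarios within total variation distance $\delta$ of uniform in time polynomial in $N$ and $1/\delta$. This follows from Theorem 2 by the argument of Jerrum, Valiant and Vazirani \cite{JVV}. The most likely first reversal has probability at least $1/N^{2}$. A sampler lets us find a first reversal of probability at least $1/(2N^{2})$ and estimate that probability accurately. It equals $\scen(\pi')/\scen(\pi)$, where $\pi'$ is the resulting permutation. Repeating with $\pi'$ gives an FPRAS.

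\medskip

2. We prove both theorems for $p(G)$, where $G$ is a circle graph with a loop at every vertex, and then apply Theorem 1. So counting pressing sequences of graphs, the problem considered in \cite{CD}, is also $\#$P-complete and NP-hard to approximate.

\medskip

3. In our permutations every cycle of the breakpoint graph has length four, and the cycles alone determine the reversal distance. If closed curves were allowed at intermediate stages, as in the double cut-and-join model, all $n!$ orders of the letters would be allowed. The hardness comes entirely from keeping the chromosome in one piece.

\medskip

4. The pressing game conjecture \cite{BFM} asserts that certain small edits connect all the pressing sequences of a graph. We do not decide it. Comment 1 shows that even if it holds, the resulting Markov chain cannot mix rapidly on all graphs unless NP${}={}$RP.

\section{Proof of Theorem 2}

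Garey, Johnson, Miller and Papadimitriou \cite{GJMP} proved the following problem NP-complete. Given subsets $X_{1},X_{2},\dots$ of $\{1,\dots,k\}$ and a permutation $\theta$, decide whether $\theta=\theta_{1}\theta_{2}\cdots$ with each $\theta_{i}$ fixing every point outside $X_{i}$.

The permutations of a set $X$ are exactly the products of the subsequences of a suitable list of $\binom{|X|}{2}$ transpositions, such as the list used in bubble sort. So it is NP-complete to decide whether $\theta$ is the product of a subsequence of a given list $\tau_{1},\dots,\tau_{s}$ of transpositions. We call the instance \emph{positive} if it is. We assume $k\geq2$ and $s\geq1$.

\medskip

Draw $k$ wires directed from left to right, from inputs $1,\dots,k$ to outputs $1,\dots,k$. For $i=1,\dots,s$ in turn, pinch the two wires named by $\tau_{i}$ together to form a vertex $x_{i}$. For each $j$ modulo $k$, add an edge $e_{j}$ from output $\theta(j)$ to input $j+1$. Call the resulting digraph $F$.

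A \emph{transition} at $x_{i}$ is a pairing of its four half-edges. Two of the three transitions respect the directions. The instance is positive if and only if such transitions can be chosen so that every input $j$ leads to output $\theta(j)$. In that case they form a directed Euler circuit that visits $e_{1},\dots,e_{k}$ in this cyclic order. So we may assume $F$ is connected.

Choose any directed Euler circuit $C$, and write a code $w$ while following it.
\begin{itemize}
\item At the first passage through $x_{i}$, write $h_{i}x_{i}h_{i}$. At the second, write $x_{i}$.
\item On the edge $e_{j}$, write $z_{j}z_{j+1}$.
\end{itemize}
All letters are looped. The $x_{i}$ and $h_{i}$ are slow. The $z_{j}$ are clocks with $r_{z}=1$, so $R=k$.

Switching $h_{i}$ turns around a short segment containing one cut of $x_{i}$. If $x_{i}$ is not switched, the transition at $x_{i}$ is that of $C$ whether or not $h_{i}$ is switched. If $x_{i}$ is switched, the two choices for $h_{i}$ give the two other transitions. Thus a set $S$ of slow letters determines a transition at every vertex, and every choice of transitions arises. By (\ref{cn}), $S$ is regular if and only if these transitions form an Euler circuit of the undirected graph underlying $F$.

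\begin{lemma}
There is an open set if and only if the instance is positive.
\end{lemma}

\begin{proof}
Let $S$ be regular. The letter $z_{j}$ occurs on $e_{j-1}$ and $e_{j}$. It is looped in $w_{S}$ if and only if the circuit of $S$ traverses these two edges both forward or both backward.

If the instance is positive, choose $S$ giving a directed circuit that visits $e_{1},\dots,e_{k}$ in order. The clocks are then looped and occur in the cyclic order $z_{1}z_{1}z_{2}z_{2}\dots z_{k}z_{k}$. So $S$ is open.

Conversely, let $S$ be open. All clocks are looped in $w_{S}$, so we can orient its circuit to traverse every $e_{j}$ forward. Let $T$ be the set of $i$ such that $e_{i}$ is visited strictly between $e_{j-1}$ and $e_{j}$. If $T$ is nonempty, then some $i\in T$ has $i+1\notin T$, because $j\notin T$. Exactly one occurrence of $z_{i+1}$ then lies between the two occurrences of $z_{j}$ along this part of the circuit. So $z_{i+1}$ and $z_{j}$ are adjacent, a contradiction.

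Hence for each $j$, the part of the circuit between $e_{j-1}$ and $e_{j}$ is a trail in the wires from input $j$ to output $\theta(j)$. A vertical line across the wires that misses the vertices meets exactly $k$ of their edges. Each of the $k$ edge-disjoint trails crosses it, so each crosses it exactly once. The trails therefore run from left to right, and the instance is positive.
\end{proof}

The next lemma is Kotzig's theorem on transformations of Euler circuits \cite{Ko}, with a bound on the number of steps.

\begin{lemma}
If the instance is positive, there is an admissible word $\alpha$ in the slow letters that ends at an open set and uses each letter at most $2s$ times.
\end{lemma}

\begin{proof}
Let $C'$ be a directed Euler circuit visiting $e_{1},\dots,e_{k}$ in order. We pass from $C$ to $C'$ through undirected Euler circuits, changing one transition at a time.

Suppose the current circuit differs from $C'$ at $x$. If giving $x$ its $C'$-transition yields an Euler circuit, do so. Otherwise it yields two circuits. As $C'$ is a single circuit, these two meet at some $y\neq x$ where the current transition is not that of $C'$. In the current circuit $y$ is interlaced with $x$. Reverse the portion between the two passages through $y$. This changes only the transition at $y$, and it reverses one passage through $x$. Now giving $x$ its $C'$-transition does yield an Euler circuit.

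In either case at most two changes reduce the number of disagreements with $C'$, so $2s$ changes suffice. A change at $x_{i}$ is achieved by toggling $x_{i}$, or by toggling $h_{i}$, or by toggling $h_{i}$ while $x_{i}$ is unswitched and then toggling $x_{i}$. Every state that occurs is regular. The last is open by the proof of Lemma 1.
\end{proof}

Give each slow letter multiplicity $4s$, so there are $u=8s^{2}$ slow letters counted with multiplicity. Let $L$ be even, and give each clock multiplicity $m=2(u+1)L$. Let $G$ be the graph of the inflation. Let $A$ be the number of admissible words with these multiplicities, and let $W=M!/(m!)^{k}$ be the number of values of $\xi$.

Every letter is looped, so any concatenation of squares $aa$ is admissible. Thus $A>0$, and Theorem 1 gives a permutation $\pi$ of length $N=2(M+u)-1$ with
\[
\scen(\pi)=p(G)=((4s)!)^{2s}(m!)^{k}A.
\]

Suppose the instance is positive. Let $\bar{\alpha}$ be $\alpha$ written backward. Each slow letter occurs in $\alpha\bar{\alpha}$ an even number of times, and at most $4s$ times. Let $\gamma$ be a concatenation of squares containing the remaining copies. Then $\gamma\,\alpha\,\xi\,\bar{\alpha}$ is admissible for every value of $\xi$. Hence
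\[
A\geq W.
\]

Suppose the instance is not positive. There are at most $(M+u)^{u}$ ways to place the slow letters in a word. For each placement, the slow letters divide $\xi$ into $u+1$ intervals, and one of these has length at least $L$. The slow part of the state is constant on that interval, and by Lemma 1 it is not open. Proposition 3 gives
\[
A\leq W\,(M+u)^{u}\,2^{k}e^{-L/(8k^{2})}.
\]

Finally let $t=k+s$ and $L=2t^{K}$, where $K>5/\epsilon$ is a fixed integer. Then $N=O(t^{K+3})$, so the reduction takes polynomial time. The logarithm of the ratio of our two bounds is $\Omega(t^{K-2})$. Since $K-2>(K+3)(1-\epsilon)$, this ratio exceeds $2^{2N^{1-\epsilon}}$ for all large $t$. An approximation within $2^{N^{1-\epsilon}}$ therefore decides the instance. \qquad$\square$

\section{Proof of Theorem 3}

The problem lies in $\#$P because the length of a scenario can be computed in polynomial time \cite{HP}.

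Let $H=(X,E)$ be a simple graph with at least one edge. Its \emph{incidence poset} is $X\cup E$, with $x<e$ when $x$ is an end of $e$. Dittmer and Pak \cite{DP} proved that computing the number $e(H)$ of linear extensions of this poset is $\#$P-complete. Pressing sequences were previously related to linear extensions of a special class of posets in \cite{CGW}. Here the relation will hold only in a limit.

Put $q=|X|+|E|$. For an ordering $\sigma$ of $X\cup E$, let $\tau_{e}(\sigma)\in\{0,1,2\}$ be the number of ends of $e$ that precede $e$. Define
\[
J(r)=\frac{1}{q!}\sum_{\sigma}\prod_{e\in E}\frac{1}{r+\tau_{e}(\sigma)},\qquad
Q(r)=q!\,\bigl(r(r+1)(r+2)\bigr)^{|E|}J(r).
\]
Then $Q$ is an integer polynomial of degree $2|E|$. At $r=-2$ the polynomial $r(r+1)(r+2)/(r+\tau)$ has value $2$ if $\tau=2$, and value $0$ if $\tau\in\{0,1\}$. Hence $Q(-2)=2^{|E|}e(H)$. By interpolation, it suffices to compute $J(r)$ for $r=1,\dots,2|E|+1$. Fix one such $r$.

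\medskip

For each $g\in X\cup E$ take two slow letters $a_{g},b_{g}$, called the \emph{pair} of $g$, and one clock $z_{g}$. All are looped. Order $X$, and let $w$ be the concatenation of the words
\[
a_{x}\,P_{x}\,z_{x}\,a_{x}\,b_{x}\,z_{x}\,b_{x}\qquad(x\in X).
\]
Here $P_{x}$ is a concatenation of one word for each edge $e$ at $x$. That word is $z_{e}a_{e}b_{e}z_{e}$ if $x$ is the earlier end of $e$, and $b_{e}a_{e}$ if $x$ is the later end. The graph $\mathcal{L}(w)$ has these properties.
\begin{itemize}
\item The neighbors of $z_{g}$ are $a_{g}$ and $b_{g}$.
\item For $x\in X$, the only neighbor of $b_{x}$ is $z_{x}$. The neighbors of $a_{x}$ are $z_{x}$ and the letters $a_{e},b_{e}$ with $e$ incident on $x$.
\item For $e\in E$, the letters $a_{e}$ and $b_{e}$ are nonadjacent and have the same neighbors.
\end{itemize}
The adjacencies between the pairs of different edges will not matter.

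\begin{lemma}
(i) A set $S$ of slow letters is open if and only if it is a union of pairs.

(ii) Let $S$ be open, and let $h\notin S$ belong to the pair of $g$. Let $D$ consist of $z_{g}$ together with, if $g$ is an edge, the clocks $z_{x}$ of those ends $x$ of $g$ whose pairs lie in $S$. Then $S\cup\{h\}\cup Y$ is regular if and only if $|Y\cap D|$ has a certain parity, which depends only on $S$ and $h$.
\end{lemma}

\begin{proof}
Suppose $S$ is open, and let $I_{S}$ be the submatrix of $\mathcal{A}$ with rows $S$ and columns $Z$. The Schur complement of $\mathcal{A}[S]$ in $\mathcal{A}[S\cup Z]$ has all principal minors $1$, so it is the identity. As $\mathcal{A}[Z]$ is also the identity,
\[
I_{S}^{T}\mathcal{A}[S]^{-1}I_{S}=0.
\]
So the column space of $I_{S}$ is totally isotropic for a nondegenerate bilinear form, and its dimension is at most $|S|/2$. The columns have disjoint supports, so this dimension is the number of pairs that meet $S$. Hence $S$ contains every pair it meets.

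Now let $S$ be a union of pairs, and consider $S\cup Y$ or $S\cup\{h\}\cup Y$. By Proposition 2(i) we may remove from $S$ the pairs of all edges. The remaining letters of $S$ are looped and pairwise nonadjacent; press them all. Pressing $a_{x}$ and $b_{x}$ toggles the loop at $z_{x}$ twice. If $g$ is an edge at $x$, it also toggles the loop at $h$ and makes $h$ adjacent to $z_{x}$. Nothing else changes within $Z\cup\{h\}$.

So the clocks remain looped and pairwise nonadjacent, which completes the proof of (i). The clocks now adjacent to $h$ are those of $D$. Pressing the elements of $Y$ toggles the loop at $h$ exactly $|Y\cap D|$ times, which proves (ii).
\end{proof}

Give each slow letter multiplicity 1. Put $r_{z}=1$ for the clocks of vertices and $r_{z}=r$ for the clocks of edges. Then $R=|X|+r|E|\geq\max(q,r)$. Write $\rho_{z}=r_{z}/R$ and $\rho(D)=\sum_{z\in D}\rho_{z}$.

Let $G_{m}$ be the graph of the inflation. We have $p(G_{m})>0$, because listing the pairs of the edges, then the pairs of the vertices, and then the clocks gives an admissible word. So by Theorem 1, one evaluation of $\scen$ gives
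\[
f(m)=\frac{p(G_{m})}{M!\,M^{q}}.
\]
We want the limit of $f(m)$ to exponentially small error, using only polynomially large values of $m$. The next proposition provides the control needed.

\begin{proposition}
Let $L\geq2$ be even, and let $\varepsilon_{0}=1/(100q^{2}L^{2})$. There is a rational function $\Phi$, with no pole in the complex disc $|\varepsilon|\leq\varepsilon_{0}$, that has the following properties.

(i) For every even $m\geq1/\varepsilon_{0}$,
\[
|f(m)-\Phi(1/m)|\leq(2q)!\,(M+1)^{2q}\,2^{q(q+1)}e^{-L/(8R^{2})}.
\]

(ii) On the disc, $|\Phi|\leq B$, where $B=(2q)!\,2^{q^{2}+3q+3}L^{2q}$.

(iii) $|\Phi(0)-R^{q}J(r)|\leq qR^{q}e^{-L/R}$.
\end{proposition}

\begin{proof}
A \emph{placement} is an ordering of the $2q$ slow letters together with nonnegative integers $n_{0},\dots,n_{2q}$ whose sum is $M$. It divides $\xi$ into \emph{gaps} of these lengths, with one slow letter between consecutive gaps. Let $S_{i}$ be the set of the first $i$ slow letters; this is the slow part of the state throughout gap $i$. There are at most $(2q)!\,(M+1)^{2q}$ placements. By Proposition 2(ii),
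\begin{equation}\label{sum}
\frac{p(G_{m})}{M!}=\sum_{\text{placements}}\Pr(\text{the resulting word is admissible}).
\end{equation}

Call gap $i$ \emph{long} if $n_{i}\geq L$, and \emph{short} otherwise. Suppose a placement has a long gap $i$ with $S_{i}$ not open. By Proposition 3 it contributes at most $2^{q}e^{-L/(8R^{2})}$ to (\ref{sum}). We discard all such placements.

\medskip

\emph{Patterns.} For a word with one of the remaining placements, record the following data:
\begin{itemize}
\item the ordering of the slow letters, and which gaps are long;
\item the word in each short gap;
\item for each long gap $i$, the set $Y_{i}$ of clocks occurring in it an odd number of times.
\end{itemize}
These data determine all the states except those inside long gaps, and the latter are regular automatically. So they determine whether the word is admissible.

A \emph{pattern} is a choice of such data with at least one long gap, in which every long gap has $S_{i}$ open, every clock has even total parity, and all the states determined are regular. The finite set of patterns does not depend on $m$. As $M>(2q+1)L$, every admissible word that we have not discarded has a pattern.

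Fix a pattern. Let $j$ be its number of long gaps, and $o$ the number of these with $|Y_{i}|$ odd. Let $c_{z}$ count the occurrences of $z$ in short gaps, and put $c=\sum_z c_{z}\leq2qL$. Open sets have even size, so $1\leq j\leq q+1$.

The lengths of the long gaps must be at least $L$, must satisfy $n_{i}\equiv|Y_{i}|\pmod 2$, and must sum to $M-c$. The number of ways to choose them is
\begin{equation}\label{len}
\binom{(M-c-jL-o)/2+j-1}{j-1}.
\end{equation}
For each choice, the probability that the short gaps hold the prescribed words is
\begin{equation}\label{short}
\frac{\prod_{z}m_{z}(m_{z}-1)\cdots(m_{z}-c_{z}+1)}{M(M-1)\cdots(M-c+1)}.
\end{equation}

\medskip

\emph{Parities in the long gaps.} Condition on the words in the short gaps. We claim that the long gaps have the prescribed sets $Y_{i}$ with a probability that differs from
\begin{equation}\label{par}
2^{-(q-1)(j-1)}
\end{equation}
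by at most $e^{-L/(4R^{2})}$.

For $T\subseteq Z$, let $n_{i}(T)$ be the number of letters of gap $i$ that lie in $T$. The probability in question is
\[
2^{-qj}\sum_{(T_{i})}\mathbb{E}\prod_{i}(-1)^{n_{i}(T_{i})+|T_{i}\cap Y_{i}|},
\]
where the sum has one set $T_{i}\subseteq Z$ for each long gap $i$.

Suppose any two of the $T_{i}$ are equal or complementary. Then the product is identically $1$. Indeed, replacing one $T_{i}$ by its complement has no effect because $n_{i}\equiv|Y_{i}|$. When all the $T_{i}$ are equal, the product is $1$ because every clock has even total parity. There are $2^{q+j-1}$ such tuples, and together they contribute (\ref{par}).

For any other tuple, some $T=T_{i}\triangle T_{i'}$ is neither $\emptyset$ nor $Z$. Match the first $L$ positions of gap $i$ with the first $L$ positions of gap $i'$. Call two matched positions \emph{mixed} if exactly one of their letters lies in $T$. Exchanging the letters in the first mixed positions is a measure-preserving involution, and it changes the sign of the product. So the expectation is bounded in absolute value by the probability that no matched positions are mixed. Since $c+2L\leq m/2$, this is at most $(1-1/(4R^{2}))^{L}$. The claim follows.

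\medskip

\emph{Proof of (i).} Let $\Phi(\varepsilon)$ be the sum, over all patterns, of $M^{-q}$ times the product of (\ref{len}), (\ref{short}) and (\ref{par}), with $m=1/\varepsilon$. For a fixed placement, the probabilities (\ref{short}) of the possible contents of the short gaps sum to at most 1, and there are at most $2^{q(q+1)}$ choices of the $Y_{i}$. So using (\ref{par}) changes the contribution of that placement to (\ref{sum}) by at most $2^{q(q+1)}e^{-L/(4R^{2})}$. Summing over all placements, including the discarded ones, gives (i).

\medskip

\emph{Proof of (ii).} In terms of $\varepsilon$, expression (\ref{short}) equals
\[
\prod_{z}\rho_{z}^{c_{z}}\cdot\frac{\prod_{z}\prod_{i<c_{z}}(1-i\varepsilon/r_{z})}{\prod_{i<c}(1-i\varepsilon/R)}.
\]
On the disc we have $c^{2}|\varepsilon|/2\leq1/50$, so the last fraction has no pole and has modulus at most 2. Also $M^{-q}$ times (\ref{len}) equals
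\begin{equation}\label{lead}
\frac{(\varepsilon/R)^{q+1-j}}{2^{j-1}(j-1)!}\prod_{i=1}^{j-1}\Bigl(1+(2i-c-jL-o)\frac{\varepsilon}{R}\Bigr).
\end{equation}
Here $|2i-c-jL-o|\leq8qL$, so this too has modulus at most 2 on the disc.

It remains to sum $\prod_z\rho_{z}^{c_{z}}$ over the patterns. There are $(2q)!$ orderings, at most $2^{2q+1}$ choices of long gaps, and at most $2^{q(q+1)}$ choices of the $Y_{i}$. Since $\sum_z\rho_{z}=1$, the words of length less than $L$ contribute at most $L$ for each of the at most $2q$ short gaps. This gives (ii).

\medskip

\emph{Proof of (iii).} By (\ref{lead}), only patterns with $j=q+1$ contribute to $\Phi(0)$. In these the even-numbered gaps are long and the odd-numbered gaps are short. By Lemma 3(i) the slow letters then come in consecutive pairs, which are listed in some order $\sigma$ of $X\cup E$. Each such pattern contributes
\[
\frac{2^{-q^{2}}}{q!}\prod_{z}\rho_{z}^{c_{z}}.
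\]

The last $Y_{i}$ is determined by total parity. Given the words in the short gaps, choosing the other $Y_{i}$ is the same as choosing freely the clock part of the state at the start of each of the $q$ short gaps. The factor $2^{-q^{2}}$ averages over these choices.

Consider the short gap inside the pair of $g$, and let $D_{g}$ be the set given by Lemma 3(ii). There are two orders for the pair. For each, exactly half of the clock states are regular on entering the gap. The state then stays regular if and only if no letter of $D_{g}$ occurs in the gap. The second letter of the pair leads to an open set, so it imposes no condition. Hence
\[
\Phi(0)=\frac{1}{q!}\sum_{\sigma}\prod_{g}\ \sum_{i=0}^{L-1}(1-\rho(D_{g}))^{i}
=\frac{1}{q!}\sum_{\sigma}\prod_{g}\frac{1-(1-\rho(D_{g}))^{L}}{\rho(D_{g})}.
\]
Now $\rho(D_{x})=1/R$ for $x\in X$, and $\rho(D_{e})=(r+\tau_{e}(\sigma))/R$ for $e\in E$. Replacing each numerator by 1 gives $R^{q}J(r)$, with an error of at most $qR^{q}e^{-L/R}$.
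\end{proof}

\begin{proposition}
$J(r)$ can be computed exactly, in time polynomial in $R$, from polynomially many values of $\scen$.
\end{proposition}

\begin{proof}
We use Richardson extrapolation. Let $t$ be the larger of $R$ and a sufficiently large absolute constant. Put $n=t^{3}$, $L=2t^{6}$ and $m_{0}=24/\varepsilon_{0}$. Define
\[
\lambda_{i}=(-1)^{n-i}\binom{n}{i}\frac{i^{n}}{n!}\qquad(1\leq i\leq n).
\]
Taking $n$th finite differences of powers shows that $\sum_{i}\lambda_{i}i^{-d}$ is $1$ for $d=0$ and $0$ for $0<d<n$. Hence $\sum_{i}\lambda_{i}P(1/(im_{0}))=P(0)$ for every polynomial $P$ of degree less than $n$. Also $\sum_{i}|\lambda_{i}|\leq2^{n}n^{n}/n!\leq6^{n}$.

Let $P$ be the Taylor polynomial of $\Phi$ of degree $n-1$ at $0$. Proposition 4(ii) and Cauchy's estimate give $|\Phi(\varepsilon)-P(\varepsilon)|\leq2B\cdot24^{-n}$ whenever $|\varepsilon|\leq\varepsilon_{0}/24$. We have $B=2^{O(t^{2})}$. For $m\leq nm_{0}$, the bound in Proposition 4(i) is at most $2^{O(t^{2})}e^{-t^{4}/4}$. Adding the error of Proposition 4(iii), we obtain
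\[
\Bigl|\sum_{i=1}^{n}\lambda_{i}f(im_{0})-R^{q}J(r)\Bigr|
\leq2B\cdot4^{-n}+6^{n}2^{O(t^{2})}e^{-t^{4}/4}+qR^{q}e^{-2t^{5}}\leq2^{-t^{3}}.
\]

The number $J(r)$ is an integer divided by the known quantity
\[
q!\,(r(r+1)(r+2))^{|E|}=2^{O(t\log t)},
\]
so rounding recovers it exactly. Each graph $G_{im_{0}}$ has polynomially many vertices, and by Theorem 1 each $f(im_{0})$ is obtained from one value of $\scen$.
\end{proof}

Applying Proposition 5 for $r=1,\dots,2|E|+1$ determines $Q$, and hence $e(H)=2^{-|E|}Q(-2)$. This completes the proof of Theorem 3. \qquad$\square$

\end{document}
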